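\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\ord}{ord}

\title[Topological invariants of quasi-ordinary singularities]{Topological invariants of quasi-ordinary singularities: Polar quotients and \L ojasiewicz gradient exponents in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasi-ordinary singularity, Polar quotient, \L ojasiewicz exponent, Topological invariant}
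\subjclass{32S05, 32S15, 32S25}

\begin{document}

\begin{abstract}
This paper concerns quasi-ordinary function germs in any number of variables, which {\em may be reducible and non-reduced}. Every germ in two variables is of this kind. We first prove that the topological type of such a germ determines the contacts of its roots, which extends the theorem of Gau and Lipman to reducible germs. We deduce that the set of polar quotients is a topological invariant of quasi-ordinary germs. We then give a closed formula for the \L ojasiewicz gradient exponent. It shows that this exponent is a topological invariant as well, although from three variables on it need not be given by the largest polar quotient.
\end{abstract}

\maketitle

\section{Introduction}

Teissier \cite{Te} attached to an isolated hypersurface singularity $f$ a finite set $\cQ(f)$ of rational numbers, the {\em polar quotients}. They compare the order of $f$ with the order of a generic linear form on the branches of the corresponding polar curve, and their definition makes sense for every nonzero holomorphic germ. A related invariant is the {\em \L ojasiewicz gradient exponent} $\sL(f)\in[0,1)$, the least $\alpha$ for which an inequality $\|\nabla f\|\ge c\,|f|^{\alpha}$ with $c>0$ holds near the origin. Teissier showed that $\sL(f)=1-1/\max\cQ(f)$ for isolated singularities, and that both invariants are topological for reduced plane curves. Nguyen, Ph\d{a}m and Ho\`ang \cite{NPH} proved their topological invariance for all germs in two variables, reduced or not. Migus, P\u aunescu and Tib\u ar \cite{MPT} refined this result to clusters of polar branches. They also conjectured that Teissier's statements hold for non-isolated singularities in any number of variables.

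In three or more variables, the positive results known to us concern the exponent of special isolated singularities: weighted homogeneous surfaces \cite{KOP}, deformations of quasihomogeneous germs \cite{Brz}, and non-degenerate deformations of surfaces \cite{BKO}. Some hypothesis is needed. The polar quotients vary in the topologically trivial family of Brian\c con and Speder \cite{BS} (see Remark~\ref{RemBS}), and topologically equivalent hypersurfaces with different multiplicities have recently been announced \cite{OAI}.

We extend the invariance theorem of \cite{NPH} to quasi-ordinary germs of every dimension. A germ $f\colon(\C^{d+1},0)\to(\C,0)$, $d\ge1$, is {\em quasi-ordinary} if, in some local coordinates $(x_1,\dots,x_d,z)$, its zero set is defined by a reduced Weierstrass polynomial in $z$ whose discriminant is a monomial in $x$ times a unit. For $d=1$ this is no restriction on a nonzero germ. For $d\ge2$ the singularities are in general non-isolated. Our main result (Theorem~\ref{ThmQ} and Corollary~\ref{CorL}) reads as follows.
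\begin{quote}
{\em Let $f$ and $g$ be quasi-ordinary germs, not necessarily reduced or irreducible. If they are topologically equivalent, then $\cQ(f)=\cQ(g)$ and $\sL(f)=\sL(g)$.}
\end{quote}
Here {\em topologically equivalent} means that a germ of homeomorphism $h$ of $(\C^{d+1},0)$ sends $f^{-1}(0)$ onto $g^{-1}(0)$, and that corresponding irreducible components have the same multiplicity as factors of $f$ and of $g$. This is the case if $f=g\circ h$, as one sees from the winding numbers of $f$ and $g$ around the components.

The main step, carried out in Section~\ref{Sec3}, is to show that the topological type determines the contacts between the roots of $f$, in coordinates where the number of roots is minimal (Theorem~\ref{ThmTop}). For irreducible germs this is the theorem of Gau and Lipman \cite{Gau,Lip}. We borrow their two tools, transversal plane sections and local homology, but we do not use their theorem. We are not aware of an earlier proof for reducible germs.

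The two formulas of \cite{NPH} extend too. Theorem~\ref{ThmQformula} lists the polar quotients when $f$ is mini-regular in $z$, and Theorem~\ref{ThmL} computes $\sL(f)$ for every quasi-ordinary germ. They show that the equality $\sL(f)=1-1/\max\cQ(f)$, which is another part of the conjecture in \cite{MPT}, fails already for quasi-ordinary surfaces (Example~\ref{ExL}).

All the arguments rest on the elementary properties of contacts collected in Section~\ref{Sec2}.

\section{The contacts of a quasi-ordinary germ}\label{Sec2}

We write $p=(x,z)\in\C^d\times\C$ and $\partial_i=\partial/\partial x_i$. Vectors $\mu\in\mathbb Q_{\ge0}^d$ are ordered coordinatewise, $|\mu|=\sum\mu_i$, and $\be_i$ is the $i$th unit vector. The notation $A\simeq B$ means that $|A/B|$ and $|B/A|$ are bounded.

Let $f$ be quasi-ordinary in the coordinates $(x,z)$. Neither $\cQ(f)$ nor $\sL(f)$ is affected by a change of coordinates or by a unit factor (Lemma~\ref{LemRees}). So, by the Jung--Abhyankar theorem (see \cite{Lip}), we may write
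$$f=\prod_{k=1}^r\big(z-\xi_k(x)\big)^{m_k},\qquad n:=m_1+\dots+m_r,$$
where the {\em roots} $\xi_k$ are distinct non-units of $R=\C\{x_1^{1/N},\dots,x_d^{1/N}\}$. The difference of two distinct roots $\xi,\eta$ divides the discriminant, so
$$\xi-\eta=x^{\lambda(\xi,\eta)}\cdot\text{unit}.$$
We call $\lambda(\xi,\eta)$ their {\em contact}, and put $\lambda(\xi,\xi)=\infty$. Since $(\xi-\eta)-(\xi-\eta')$ has the same form, the contacts of a fixed root $\xi$ are totally ordered, and
\begin{equation}\label{ultra}
\lambda(\eta,\eta')\ge\min\{\lambda(\xi,\eta),\lambda(\xi,\eta')\},\quad\text{with equality if }\lambda(\xi,\eta)\ne\lambda(\xi,\eta').
\end{equation}
Hence, if $r\ge2$, there is a least contact $\lambda^0\neq0$, and it is a contact of every root. Subtracting the mean of the roots from $z$ changes no contact and makes all roots divisible by $x^{\lambda^0}$. We then say that the coordinates are {\em centred}.

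Let $\sigma_i$ multiply $x_i^{1/N}$ by $e^{2\pi\sqrt{-1}/N}$, and let $G=\langle\sigma_1,\dots,\sigma_d\rangle$. The $G$-orbits of roots correspond to the irreducible components of $V=f^{-1}(0)$. Expanding $\xi-\sigma\xi$ shows that
\begin{equation}\label{char}
\lambda(\xi,\sigma\xi)\text{ is the least exponent of $\xi$ whose monomial is moved by }\sigma.
\end{equation}
In particular $\kappa^i=\kappa^i(\xi):=\lambda(\xi,\sigma_i\xi)$ is the least exponent of $\xi$ whose $i$th coordinate is not an integer, or $\infty$ if there is none. It depends only on the component. We say that $\xi$, or its component, is {\em steep in $x_i$} if $\kappa^i_i<1$. Then
\begin{equation}\label{steep}
x_i\partial_i\xi\in x_iR+x^{\kappa^i}\cdot\text{unit}\ \text{ if $\xi$ is steep in $x_i$},\qquad x_i\partial_i\xi\in x_iR\ \text{ otherwise}.
\end{equation}

For components $S,T$ of $V$, possibly equal, let $\Lambda(S,T)$ be the increasing list, with repetitions, of the contacts of one root of $S$ with all the roots of $T$. It does not depend on the chosen root. Two germs {\em have the same contacts} if there is a bijection $S\mapsto S'$ between their components such that $\Lambda(S,T)=\Lambda(S',T')$ for all $S,T$.

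\begin{lemma}\label{LemEquiv}
If two germs have the same contacts, then $S\mapsto S'$ is induced by a $G$-equivariant bijection between their roots which preserves all contacts.
\end{lemma}

\begin{proof}
Put $o(S,T)=\max\Lambda(S,T)$. We first choose a root $\xi_S$ of each component so that $\lambda(\xi_S,\xi_T)=o(S,T)$ for all $S,T$. Suppose this is done for some components, and let $T$ be a new one. Among the old ones take $S$ with $o(T,S)$ largest, and take $\xi_T$ with $\lambda(\xi_T,\xi_S)=o(T,S)$. For any other old component $S_1$, \eqref{ultra} gives $o(S,S_1)\ge o(T,S_1)$, and then $\lambda(\xi_T,\xi_{S_1})\ge o(T,S_1)$, as required.

By \eqref{ultra} and the maximality of $o(S,T)$,
$$\lambda(\xi_S,\sigma\xi_T)=\min\{o(S,T),\lambda(\xi_T,\sigma\xi_T)\}.$$
By \eqref{char}, $\lambda(\xi_T,\sigma\xi_T)$ is the least finite member of $\Lambda(T,T)$ whose monomial is moved by $\sigma$, or $\infty$ if there is none. After making the same choices for the second germ, the map $\sigma\xi_S\mapsto\sigma\xi_{S'}$ is therefore well defined and has the stated properties.
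\end{proof}

A {\em node} is a pair $(\xi,\lambda)$, where $\lambda$ is a finite contact of the root $\xi$. Put
$$q=q(\xi,\lambda):=\sum_k m_k\min\{\lambda,\lambda(\xi,\xi_k)\},\qquad M:=\sum_{\lambda(\xi,\xi_k)\ge\lambda}m_k .$$
Such vectors $q$ appear in the study of the hypersurface $\partial_zf=0$ in \cite{GG}. Note that $M\lambda\le q\le n\lambda$. If $\lambda(\xi,\eta)\ge\lambda$, then $(\eta,\lambda)$ is a node with the same $q$ and $M$. The substitution $z=\xi+x^\lambda y$ gives
$$f=x^qF(x,y),\qquad F\in R[y].$$
The polynomial $P(y):=F(0,y)$ has degree $M$, and it vanishes at $0$ and at some other point. So $P'$ has a zero which is not a zero of $P$. With $\theta_i:=x_i\partial_i\xi+\lambda_i(z-\xi)$, the chain rule gives
\begin{equation}\label{chart}
\partial_z\log f=x^{-\lambda}\,\frac{\partial_yF}{F},\qquad
x_i\partial_i\log f+\theta_i\,\partial_z\log f=q_i+\frac{x_i\partial_iF}{F},
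\end{equation}
and $x_i\partial_iF$ vanishes at $x=0$.

\begin{example}\label{Ex1}
Let $f=(z^2-x_1x_2)(z^2-x_1x_2-x_1^kx_2)$ with $k\ge2$. Its roots are $\pm(x_1x_2)^{1/2}$ and $\pm(x_1x_2)^{1/2}(1+x_1^{k-1})^{1/2}$. They are steep in both variables, with $\kappa^1=\kappa^2=(\frac12,\frac12)$. The contacts are $(\frac12,\frac12)$ and $(k-\frac12,\frac12)$, with $q=(2,2)$ and $q=(2k,2)$ respectively.
\end{example}

Given $p\notin V$ and values of the $x_i^{1/N}$, let $\xi$ be a {\em closest} root, that is, one minimizing $|z-\xi(x)|$. Then $z-\xi_k\simeq|z-\xi|+|\xi-\xi_k|$ for all $k$. Hence, for $D=x_i\partial_i$, the quantities
\begin{equation}\label{bounded}
(z-\xi)\,\partial_z\log f=\sum_km_k\frac{z-\xi}{z-\xi_k},\qquad
D\log f+(D\xi)\,\partial_z\log f=\sum_km_k\frac{D(\xi-\xi_k)}{z-\xi_k}
\end{equation}
are bounded near the origin. Below, an {\em arc} $p(t)$ is given by convergent fractional power series and satisfies $p(0)=0$.

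\begin{lemma}\label{LemArc}
Consider an arc on which $x_1\cdots x_d\,f\not\equiv0$. Let $\xi$ be a closest root along it, $w_i=\ord x_i$ and $\omega=\ord(z-\xi)$.
\begin{itemize}
\item[(i)] $\ord f(p(t))=\sum_km_k\min\{\omega,\langle w,\lambda(\xi,\xi_k)\rangle\}$.
\item[(ii)] Suppose that $\nabla\log f=O(1/t)$ and $\omega>1$. Then $\omega=\langle w,\lambda\rangle$ for a node $(\xi,\lambda)$, we have $\ord f(p(t))=\langle w,q\rangle$, and $y$ tends to a point where $P\ne0$. Moreover,
$$\min\{w_i,\ \ord (x_i\partial_i\xi)\}\le1\quad\text{whenever }\lambda_i>0.$$
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the estimate of $z-\xi_k$ above. In (ii), the first sum in \eqref{bounded} tends to $0$. If $\omega$ differed from all the $\langle w,\lambda(\xi,\xi_k)\rangle$, this sum would tend to a positive integer. So $\omega=\langle w,\lambda\rangle$ for a node. By (i), $f\simeq x^q$, so $F$ has a nonzero limit. The second expression in \eqref{chart} then tends to $q_i$, which is positive if $\lambda_i>0$. Hence $x_i$ and $\theta_i$ cannot both be $o(t)$.
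\end{proof}

\section{Topological invariance of the contacts}\label{Sec3}

We represent $V$ over a small polydisc on which the units in the differences of roots do not vanish. A component $S$ with root $\xi$ is the image of the map $\varphi(v)=(v_1^N,\dots,v_d^N,\xi)$, where $v_i=x_i^{1/N}$. Let $\deg S$ be the number of its roots. For $I\subset\{1,\dots,d\}$, the set
$$Z_I(S):=S\cap\{x_i=0\text{ for }i\in I\}$$
is thus irreducible of dimension $d-|I|$. Let $Z^\circ_I(S)$ be the part where the other $x_i$ are nonzero. At a point $\varphi(v)\in Z_I^\circ(S)$ the germ of $V$ is again quasi-ordinary. Its roots are $\xi$ and those $\eta$ for which $\lambda(\xi,\eta)$ has a nonzero coordinate in $I$. Their contacts are obtained by replacing the coordinates outside $I$ by zero. Its components are the orbits of $\langle\sigma_i: i\in I\rangle$.

Let $Z=Z_i(S)$. The $(x_i,z)$-plane through a point of $Z^\circ$ cuts $V$ in a plane curve germ $C_Z$, and it contains the line $L_Z=\{x_i=0\}$. We call $Z$ a {\em singular divisor} if $C_Z$ is singular. Let $b_i(S)$ be the number of branches of $C_Z$ lying in $S$. They all have the same multiplicity $e_i(S)$, and the same intersection number $k_i(S)$ with $L_Z$, which is the size of the $\sigma_i$-orbit of $\xi$. Thus $n_i(S):=b_i(S)k_i(S)$ counts the roots $\eta$ of $S$ with $\lambda_i(\xi,\eta)>0$, including $\xi$, and
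$$\rho_i(S):=\frac{k_i(S)}{e_i(S)}=\begin{cases}1/\kappa^i_i&\text{if $S$ is steep in $x_i$,}\\1&\text{otherwise.}\end{cases}$$
We call $S$ {\em free in $x_i$} if $\kappa^i=a\be_i$ with $a<1$. Put $\rho_i^*(S)=1$ in this case, and $\rho^*_i(S)=\rho_i(S)$ otherwise.

We shall use the following classical facts.
\begin{itemize}
\item[(a)] A homeomorphism of complex analytic germs maps irreducible components onto irreducible components \cite[Lemma A.8]{GL}.
\item[(b)] Near a point of $Z^\circ$ the discriminant is a power of $x_i$ times a unit. Hence $V$ is there an equisingular family of plane curves, and $(\C^{d+1},V)$ is locally homeomorphic to $(\C^2,C_Z)\times\C^{d-1}$ \cite{Zar,Var}. In particular the singular divisors are the $(d-1)$-dimensional components of $\mathrm{Sing}\,V$.
\item[(c)] The local fundamental group $\Pi$ of the complement of a plane branch determines its Puiseux pairs, through the Alexander polynomial \cite{Bu}. For a union of two branches, their intersection number is the order of $[\Pi,\Pi]/[\Pi,[\Pi,\Pi]]$ \cite{Mil}.
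\item[(d)] Let $C$ be a plane curve germ not containing $L=\{x=0\}$. The orders in $x$ of the differences between one Newton--Puiseux root $z(x)$ of a given branch and all the roots of a second (or the same) branch are determined by the Puiseux pairs of the branches, their intersection number and their intersection numbers with $L$ (see \cite{GGP}).
\end{itemize}

The first part of the next lemma is due to Lipman \cite{Lip}. We include the short proof.

\begin{lemma}\label{LemTau}
\begin{itemize}
\item[(i)] For an irreducible quasi-ordinary germ $(S,p)$, the torsion subgroup of $H_{2d-2}(S,S\setminus\{p\};\Z)$ has order
$$\tau(S)=n_1(S)\cdots n_d(S)/\deg S.$$
\item[(ii)] Let $S_{ij}$ be a local component of $S$ at a point of $Z^\circ_{\{i,j\}}(S)$. Then
$$e_i(S)\rho_i^*(S)=\max\big\{e_i(S),\ \tau(S_{ij})/b_i(S_{ij})\ \text{ for } j\ne i\big\}.$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) Whether $\varphi(v)=\varphi(\sigma v)$ depends only on which coordinates of $v$ vanish. So the dilations of $v$ make $S$ an open cone, and its local homology is its Borel--Moore homology. The set $S^*=S\setminus\bigcup_i Z_i(S)$ is a connected covering of degree $\deg S$ of a product of punctured discs. Poincar\'e duality on $S^*$ gives an exact sequence
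$$H^1(S^*)\longrightarrow\bigoplus_i\Z\,[Z_i(S)]\longrightarrow H^{BM}_{2d-2}(S)\longrightarrow H^2(S^*),$$
whose last group is free. The classes of the functions $x_i\colon S^*\to\C^*$ generate a subgroup of index $\deg S$ in $H^1(S^*)\cong\Z^d$. The class of $x_i$ is sent, up to sign, to its divisor $n_i(S)[Z_i(S)]$. This proves (i).

(ii) By (i),
$$\frac{\tau(S_{ij})}{b_i(S_{ij})}=k_i(S)\,\frac{n_j(S_{ij})}{\deg S_{ij}},$$
and the last fraction is the proportion of $\sigma\in\langle\sigma_i,\sigma_j\rangle$ with $\lambda_j(\xi,\sigma\xi)>0$. It is at most $1$, which settles the case where $S$ is not steep in $x_i$.

Suppose that $S$ is steep but not free in $x_i$, and choose $j\ne i$ with $\kappa^i_j>0$. By \eqref{char}, a finite $\lambda(\xi,\sigma\xi)$ with $\sigma\in\langle\sigma_i,\sigma_j\rangle$ either has non-integral $j$th coordinate or is $\ge\kappa^i$. So the proportion is $1$, and the maximum is $k_i(S)$.

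Finally let $\kappa^i=a\be_i$ with $a<1$. Every $\sigma$ with $\lambda_j(\xi,\sigma\xi)>0$ fixes $x_i^a$. So the proportion is at most the inverse of the denominator of $a$, hence at most $a$. The maximum is then $ak_i(S)=e_i(S)$.
\end{proof}

The contacts depend on the coordinates. We call quasi-ordinary coordinates {\em minimal} if they make the number $r$ of distinct roots as small as possible. The next lemma is a substitute for Lipman's inversion lemma, which cannot be applied to all the components at once.

\begin{lemma}\label{LemMin}
For $Z=Z_i(S)$, let $\rho^*(Z)$ be the largest $\rho_i^*(T)$ over the components $T\supset Z$. In minimal coordinates, $\rho_i(S)\le\lceil\rho^*(Z)\rceil$.
\end{lemma}

\begin{proof}
Put $K=\lceil\rho^*(Z)\rceil$ and suppose that $\rho_i(S)>K$. Then $S$ is free in $x_i$, so $\lambda^0$ is a positive multiple of $\be_i$. In centred coordinates all roots vanish on $x_i=0$, and all components contain $Z$. Each root $\eta$ of a component $T$ is divisible by $x_i^{1/\rho_i(T)}$. The quotient is a unit if $T$ is free in $x_i$, and $\rho_i(T)\le K$ if it is not. So, for a generic constant $\gamma$,
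$$x_i+\gamma\eta^K=x_i^{a(T)}\cdot\text{unit},\qquad a(T)=\min\{1,K/\rho_i(T)\}.$$
Replace the coordinate $x_i$ by $x_i+\gamma z^K$. The displayed formula shows that the new projection $V\to\C^d$ is finite, that the preimage of the coordinate hyperplanes is unchanged, and that the projection is a local isomorphism outside this preimage. So the new coordinates are quasi-ordinary. The new degree of $T$ is $a(T)\deg T$. As $a(S)<1$, this contradicts minimality.
\end{proof}

\begin{theorem}\label{ThmTop}
Let $V,V'\subset(\C^{d+1},0)$ be quasi-ordinary hypersurface germs, not necessarily irreducible, each written in minimal coordinates. Let $h$ be a germ of homeomorphism of $(\C^{d+1},0)$ with $h(V)=V'$. Then, after a permutation of the variables $x_i$, the bijection $S\mapsto S':=h(S)$ satisfies $\Lambda(S,T)=\Lambda(S',T')$ for all components $S,T$.
\end{theorem}

\begin{proof}
We recover in turn the curves $C_Z$, the position of the lines $L_Z$, and the variables.

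\begin{claim}\label{Cl1}
The map $h$ induces a bijection $Z\mapsto Z'$ of singular divisors. There are bijections between the branches of $C_Z$ and of $C_{Z'}$ which are compatible with $S\mapsto S'$ and preserve Puiseux pairs and intersection numbers.
\end{claim}

\begin{proof}
Let $Z$ be a singular divisor. By (b) and (c), the local fundamental group of the complement of $V$ at a point of $Z^\circ$ is not $\Z$. So $h(Z^\circ)$ is a topological $(2d-2)$-manifold in $\mathrm{Sing}\,V'$, and hence lies in the union of the singular divisors of $V'$. By symmetry and (a), $h$ matches the singular divisors. Now choose a point of $Z^\circ$ whose image lies in $Z'^\circ$, and apply (a)--(c) to each local component of $V$ there and to each pair of them.
\end{proof}

\begin{claim}\label{Cl2}
These bijections preserve the intersection numbers with $L_Z$ and $L_{Z'}$.
\end{claim}

\begin{proof}
Let $Z=Z_i(S)$ be singular. For a local component $S_1$ of $S$ at a point of $Z$, the ratio $\tau(S_1)/b_i(S_1)$ is preserved by $h$, because $b_i(S_1)$ is the number of local components of $S_1$ at a generic point of $S_1\cap Z$. This ratio is constant along each $Z_I^\circ(S)$ with $i\in I$, and equals $1$ along $Z^\circ$. So the values that it takes on subsets of $Z$ of real codimension at most two are $1$ and the ratios of Lemma~\ref{LemTau}(ii). Consequently $h$ preserves the number $\rho^*_i(S)$ attached to $(S,Z)$. It therefore preserves $\rho^*=\rho^*(Z)$ and $K=\lceil\rho^*\rceil$.

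For a branch $\beta$ of $C_Z$ lying in $S$, write $\rho_\beta=\rho_i(S)$. It suffices to express $\rho_\beta$ through preserved data. By Lemma~\ref{LemMin}, $1\le\rho_\beta\le K$, so there is nothing to do if $\rho^*=1$. Otherwise choose a branch $\beta^*$ in a component $T$ with $\rho_i^*(T)=\rho^*$. Then $T$ is not free in $x_i$, and $\rho_{\beta^*}=\rho^*$.

Take a generic linear coordinate $u$ on the plane, and write each branch as $x_i=\psi_\beta(u)$. Then $\rho_\beta=\ord\psi_\beta$. Let $o_\beta$ be the largest order of the difference of $\psi_\beta$ and a conjugate of $\psi_{\beta^*}$. Let $\chi_\beta$ be the first non-integral exponent of $\psi_\beta$, or $\infty$. Both are preserved, by Claim~\ref{Cl1} and (d). If $o_\beta<\rho^*$, then $\rho_\beta=o_\beta$. If $o_\beta\ge\rho^*$, then $K-1<\rho^*\le\rho_\beta\le K$, and so $\rho_\beta=\min\{K,\chi_\beta\}$.
\end{proof}

If $\lambda^0_j>0$, all roots agree on $x_j=0$. Then $Z_j:=V\cap\{x_j=0\}$ is a graph over this hyperplane and lies in every component. Among the divisors $Z=Z_i(S)$, these are exactly the ones for which $(C_Z\cdot L_Z)$ reaches its upper bound $r$.

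\subsubsection*{Case 1: $r=1$, or no $Z_j$ with $\lambda_j^0>0$ is singular}
Suppose that $r\ge2$, and let $J=\{j:\lambda^0_j>0\}$. For $j\in J$, the curve $C_{Z_j}$ is smooth and has $r$ roots. So $\sigma_j$ permutes the roots transitively, and $\lambda^0_j=1/r$. By \eqref{char}, all finite contacts equal $\lambda^0=\frac1r\sum_{j\in J}\be_j$. By Lemma~\ref{LemMin}, $|J|\ge2$.

Thus Case~1 occurs exactly when $V$ has no singular divisor, and then it occurs for $V'$ too. By Lemma~\ref{LemTau}, the set of values of $\tau$ at points of $V$ near $0$ is $\{1,r,\dots,r^{|J|-1}\}$ if $r\ge2$, and $\{1\}$ if $r=1$. This set determines $r$ and $|J|$, which proves the theorem in this case.

\subsubsection*{Case 2: some $Z_j$ with $\lambda^0_j>0$ is singular}
Say $j=1$. By Claim~\ref{Cl2}, $h$ preserves the numbers $(C_Z\cdot L_Z)$ of the singular divisors, hence also their maximum $r$. So we may number the variables of $V'$ in such a way that its least contact has positive first coordinate and $h(Z_1)=Z_1'$. In particular
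$$\deg S=n_1(S)=n_1(S')=\deg S'\quad\text{for every }S.$$

For $i\ge2$ put $H_i=Z_1\cap\{x_i=0\}$, so that $H_i=Z_1\cap Z_i(S)$ for every $S$. Call $i\ge2$ {\em active} if some finite contact has positive $i$th coordinate. Let $A$ be the set of points of $Z_1$ which lie on another singular divisor, or at which some local component of $V$ has $\tau>1$. Every local component at a point of $Z_1$ has $n_1$ equal to its degree, so it has $\tau=n_2\cdots n_d$. Hence $A$ lies in the union of the $H_i$ with $i$ active, and
\begin{equation}\label{ktau}
\tau(S_{1i})=k_i(S)\quad\text{if $Z_i(S)$ is not singular.}
\end{equation}
If $i$ is active, then for some $S$ either $Z_i(S)$ is singular or $k_i(S)\ge2$. Therefore the closure of $A$ is the union of the $H_i$ with $i$ active. As $h$ preserves $A$, we can use (a) to renumber the variables so that the active indices of $V$ and $V'$ agree and $h(H_i)=H_i'$ for each of them.

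Now take any $S$ and $i$, and put $Z=Z_i(S)$, $Z'=Z_i(S')$. We assert that $C_Z\cup L_Z$ and $C_{Z'}\cup L_{Z'}$ have the same Puiseux pairs and intersection numbers, compatibly with the correspondence of components. For $i=1$ this is Claims~\ref{Cl1} and~\ref{Cl2}. Let $i\ge2$. If $Z$ is singular, then $h(Z)$ is a singular divisor in $S'$ meeting $Z_1'$ in $H_i'$. So $h(Z)=Z'$, and the claims apply again. The same holds if $Z'$ is singular. Otherwise both curves are smooth, and we only need $k_i(S)=k_i(S')$. This follows from \eqref{ktau} if $i$ is active, and both numbers are $1$ if it is not.

By (d), the lists $\Lambda(S,T)$ and $\Lambda(S',T')$ have the same nonzero $i$th coordinates, counted with repetition. They have the same length $\deg T$, so they also have the same number of zero $i$th coordinates. This holds for every $i$. Both lists are increasing in all coordinates simultaneously, hence they are equal.
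\end{proof}

\section{Polar quotients}\label{Sec4}

For the moment let $f\colon(\C^{d+1},0)\to(\C,0)$ be any nonzero germ. To a vector $c=(c_1,\dots,c_d,c_0)$ we associate the linear form $\ell=\sum c_ix_i+c_0z$. The {\em polar curve} is the closure of the set of points $p$ with $f(p)\ne0$ such that
\begin{equation}\label{polar}
t\,\nabla\log f(p)=c\quad\text{for some }t\in\C^*.
\end{equation}
For generic $c$, the set of {\em polar quotients} $\cQ(f)$ consists of the ratios $\ord f/\ord\ell$ on the branches of this curve at $0$. On such a branch $t\,d\log f=d\ell$, so $t\simeq\ell$. The corresponding quotient is therefore $\ord f/\ord t$. The following lemma is proved as in the case of isolated singularities \cite{Te}.

\begin{lemma}\label{LemRees}
The set $\cQ(f)$ does not depend on the generic vector $c$. Neither $\cQ(f)$ nor $\sL(f)$ changes under a change of coordinates or multiplication of $f$ by a unit. For generic $c$, no polar branch lies in a prescribed hypersurface.
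\end{lemma}

\begin{proof}
Let $\pi$ be the normalized blow-up of the Jacobian ideal, and $\Gamma$ the induced map to $\mathbb P^d$. Then $\Gamma$ is finite on $\pi^{-1}(0)$. For generic $c$, the fibre $\Gamma^{-1}([c])$ meets $\pi^{-1}(0)$ only at general points of the $d$-dimensional components $Y$, and it meets each of these. Near such a point the fibre is a curve not contained in $Y$, and the polar branches are the images of the branches of these curves. Since $t\simeq f/\|\nabla f\|$, the polar quotients are the numbers $b/(b-a)$, where $b$ and $a$ are the orders along $Y$ of $f$ and of the Jacobian ideal. They depend neither on $c$ nor on the coordinates.

For a unit $u$ we have $\|\nabla(uf)\|\simeq\|\nabla f\|$, because $\sL(f)<1$. So $\sL$, $\pi$, $a$ and $b$ are unchanged. The invariance of $\sL$ under changes of coordinates is clear. Finally, the strict transform of a hypersurface misses the general points of each $Y$.
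\end{proof}

We return to quasi-ordinary germs. By an {\em equisingular family} we mean a holomorphic family $f_s=\prod(z-\xi_k^s)^{m_k}$, for $s$ near $s_0\in\C$, whose roots are holomorphic in $(s,x^{1/N})$, vanish at $x=0$, and have differences equal to monomials in $x^{1/N}$ times units. Gradients are taken with respect to $p$.

\begin{lemma}\label{LemEst}
For an equisingular family there are a non-empty open set $O\subset\C^{d+1}$ and constants $\epsilon,C>0$ with the following property. If $c\in O$, $|s-s_0|<\epsilon$, $\|p\|<\epsilon$, $f_s(p)\neq0$ and $t\nabla\log f_s(p)=c$, then
$$\|p\|\le C|t|\qquad\text{and}\qquad|\partial_s\log f_s(p)|\le C.$$
\end{lemma}

\begin{proof}
Write a root as $\xi=A+\zeta$, where $A(s,x)$ collects the terms with integral exponents. By \eqref{char}, either $\zeta=0$, or $\zeta=x^\kappa U$ with $U$ a unit and $\kappa$ the least of the $\lambda(\xi,\sigma\xi)$. Choose $\delta>0$ so small that, for every root, the numbers $a_i=1+\delta\,\partial_iA(s_0,0)$ are nonzero and, if $\zeta\ne0$,
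$$\varrho:=|U(s_0,0)|\prod_{\kappa_i>0}|\delta\kappa_i/a_i|^{\kappa_i}<1 .$$
We shall take for $O$ a small ball around $c^0=(1,\dots,1,\delta)$.

If the first estimate failed for all choices of $O,\epsilon,C$, there would be solutions with $(s,c,p)\to(s_0,c^0,0)$ and $t=o(\|p\|)$. We may assume that they have the same closest root $\xi$. By \eqref{bounded},
$$z-\xi=O(t),\qquad c_ix_i+c_0\,x_i\partial_i\xi=O(t).$$
The first relation gives $\|p\|\simeq\|x\|+|\zeta|$. The second then gives $a_ix_i+\delta\kappa_i\zeta=o(\|p\|)$ for all $i$. It follows that $\zeta\simeq\|p\|$ and $x_i/\zeta\to-\delta\kappa_i/a_i$. Hence
$$|\zeta|^{1-|\kappa|}=|U|\prod_{\kappa_i>0}|x_i/\zeta|^{\kappa_i}\longrightarrow\varrho\in(0,1),$$
which is impossible since $\zeta\to0$.

For the second estimate, the quantities \eqref{bounded} are also bounded for $D=\partial_s$. It remains to note that $\partial_z\log f=c_0/t$ and
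\[
\partial_s\xi=O(\|x\|+|\zeta|)=O(\|p\|+|z-\xi|)=O(t).\qedhere
\]
\end{proof}

As in \cite{NPH}, we call $f$ {\em mini-regular in $z$} if $\ord f=n$, that is, if all roots have order at least $1$. The case $d=1$ of the next result is \cite[Theorem~3.1]{NPH}.

\begin{theorem}\label{ThmQformula}
Let $f$ be quasi-ordinary in the coordinates $(x,z)$ and mini-regular in $z$. Then
$$\cQ(f)=\big\{\,|q(\xi,\lambda)|\ :\ (\xi,\lambda)\text{ is a node with }\lambda_1\cdots\lambda_d\ne0\,\big\}.$$
\end{theorem}

\begin{proof}
Both sets are empty if $r=1$, so let $r\ge2$ and use centred coordinates. Take a generic $c$ in the set $O$ of the constant family, and parametrize a polar branch by $t$. Then $p=O(t)$. We use the notation of Lemma~\ref{LemArc}.

Suppose that $\omega\le1$. Then $z-\xi_k\simeq t$ for all $k$, so the quotient is $n$. The initial form $f_{\rm in}$ of $f$ is nonzero at $\lim p/t$, and its logarithmic gradient there is $c$. Hence $f_{\rm in}$ involves every $x_i$. As all roots are divisible by $x^{\lambda^0}$, this forces $|\lambda^0|=1$ and $\lambda^0_1\cdots\lambda^0_d\neq0$. Then $n=|q(\xi,\lambda^0)|$.

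Suppose that $\omega>1$, and let $(\xi,\lambda)$ be the node given by Lemma~\ref{LemArc}. Assume that $\lambda_i=0$. Then $\kappa^i>\lambda$. So we may replace $\xi$, in the substitution $z=\xi+x^\lambda y$, by the mean $\bar\xi$ of its $\sigma_i$-orbit, without changing $q$, $P$ or the limit of $y$. Now $\bar\xi$ and the new $F$ involve only integral powers of $x_i$. Hence
$$\partial_i\log f+(\partial_i\bar\xi)\,\partial_z\log f=\partial_iF/F=O(1).$$
Since $\lambda^0_i=0$, the series $\partial_i\bar\xi$ is divisible by $x^{\lambda^0}$. Multiplying by $t$ and letting $t\to0$ gives $c_i=0$, a contradiction. Thus all $\lambda_i$ are positive. All $w_l$ are at least $1$. If some $w_i>1$, then $x_i\partial_i\xi=o(t)$, because $\xi$ has order at least $1$, and this contradicts Lemma~\ref{LemArc}. So $w=(1,\dots,1)$ and the quotient is $|q|$.

Conversely, take a node with all $\lambda_i>0$, and put $x=tX$. By \eqref{chart}, equation \eqref{polar} becomes
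$$\frac{\partial_yF}F=c_0t^{|\lambda|-1}X^\lambda,\qquad q_i+\frac{x_i\partial_iF}{F}=c_iX_i+c_0\frac{\theta_i}t\quad(1\le i\le d).$$
Choose $y_0$ with $P'(y_0)=0\ne P(y_0)$. These $d+1$ equations are holomorphic in $(t^{1/N},c,X,y)$ for small $t$ and $(X,y)$ near $(q,y_0)$. For $t=0$ and $c=(1,\dots,1,0)$, the point $(q,y_0)$ is an isolated solution. So there is a nearby solution for all nearby $(t,c)$. Fixing a generic such $c$ and letting $t\to0$, we obtain points of the polar curve with $f\simeq t^{|q|}$.
\end{proof}

For $d\ge2$, quasi-ordinary coordinates cannot always be chosen mini-regular. We therefore prove the invariance in general by a deformation argument, modelled on Teissier's treatment of families in \cite{Te}.

\begin{theorem}\label{ThmQ}
Topologically equivalent quasi-ordinary germs, not necessarily reduced or irreducible, have the same set of polar quotients.
\end{theorem}

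\begin{proof}
Write the germs $f$ and $g$ in minimal coordinates. By Theorem~\ref{ThmTop} and Lemma~\ref{LemEquiv}, after permuting the variables there is an equivariant bijection $\xi_k\mapsto\xi_k'$ between their roots, preserving contacts and multiplicities. Put
$$f_s=\prod_k\big(z-(1-s)\xi_k-s\xi_k'\big)^{m_k}.$$
This is holomorphic by equivariance, and $f_0=f$, $f_1=g$. It is an equisingular family near every point of a set $\Omega\subset\C$ which contains $0$ and $1$ and has finite complement. So it suffices to show that $\cQ(f_s)$ is locally constant on $\Omega$.

Fix $s_0\in\Omega$, and take $O,\epsilon,C$ as in Lemma~\ref{LemEst}. We may assume that the function $(s,p)\mapsto f_s(p)$ satisfies a gradient inequality with exponent less than $1$ for $|s-s_0|<\epsilon$, $\|p\|<\epsilon$. Let $|s_1-s_0|<\epsilon$, and choose $c\in O$ generic for both $f_{s_0}$ and $f_{s_1}$. For $0<|t|<\epsilon/C$ put
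$$W_t=\{(s,p):\ |s-s_0|<\epsilon,\ \|p\|<\epsilon,\ f_s(p)\ne0,\ t\nabla\log f_s(p)=c\}.$$
On $W_t$ all the derivatives of $\log f_s(p)$ are bounded, so $|f_s(p)|$ has a positive lower bound. Also $\|p\|\le C|t|<\epsilon$ there. Hence $W_t$ is proper over the disc $|s-s_0|<\epsilon$. Its fibres are compact analytic subsets of $\C^{d+1}$, so they are finite. Being defined by $d+1$ equations in dimension $d+2$, the set $W_t$ is empty or a branched covering of the disc. On it we have
$$d\big(\log f-\ell/t\big)=(\partial_s\log f)\,ds,$$
and $\ell/t$ and $\partial_s\log f$ are bounded independently of $t$.

Now lift a path of bounded length from $s_0$ to $s_1$ whose interior avoids the branch values. For each point of $W_t$ over $s_0$ we obtain a point over $s_1$ at which $|f|$ is the same up to a factor bounded independently of $t$, and conversely. Letting $t\to0$, we get $\cQ(f_{s_0})=\cQ(f_{s_1})$.
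\end{proof}

\begin{remark}\label{RemBS}
The quasi-ordinary hypothesis cannot simply be omitted. The family $f_s=z^5+sy^6z+y^7x+x^{15}$ of \cite{BS} is topologically trivial near $s=0$, with Milnor number $\mu=364$. The Milnor number $\mu'$ of a generic plane section is $28$ for $s=0$ and $26$ for small $s\ne0$. Homogeneity for the weights $(1,2,3)$ gives $\sL(f_s)\le14/15$, so all polar quotients are at most $15$. By \cite{Te}, $1+\mu/\mu'$ is a weighted mean of all the polar quotients. Hence $\cQ(f_s)=\{15\}\ne\cQ(f_0)$ for small $s\ne0$.
\end{remark}

\section{\L ojasiewicz exponents}\label{Sec5}

Put $E(f)=1/(1-\sL(f))$. This is the least $E$ for which $|f|\,\|\nabla\log f\|^E$ has a positive lower bound near $0$, outside $V$. Thus
\begin{equation}\label{test}
E(f)\ge\beta/\alpha\quad\text{if }f\simeq t^\beta\text{ and }\nabla\log f=O(t^{-\alpha})\text{ along some arc.}
\end{equation}
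A generic line gives $E(f)\ge\ord f$.

Let $f$ be quasi-ordinary in the coordinates $(x,z)$, which need be neither minimal nor mini-regular. For vectors $q,\mu$ and an index $j$ with $\mu_j>0$, put
$$q[\mu,j]:=\frac{q_j}{\mu_j}+\sum_{i\,:\,\mu_i=0}q_i .$$
Call $f$ {\em exceptional} if $\lambda^0=\be_j/k$ for some $j$ and some integer $k\ge2$, and exactly $k$ roots contain the monomial $x^{\lambda^0}$. These roots then form a smooth component tangent to $\{x_j=0\}$, as for $f=(z^2-x_1)(z^4-x_1^3x_2)$. Put $\nu=\ord f$ if $f$ is exceptional, and $\nu=n$ otherwise.

\begin{theorem}\label{ThmL}
We have $\sL(f)=1-1/E^*$, where $E^*$ is the largest of the following numbers:
\begin{itemize}
\item[(i)] $\nu$;
\item[(ii)] $|q(\xi,\lambda)|$, for all nodes $(\xi,\lambda)$;
\item[(iii)] $q(\xi,\lambda)[\kappa^j(\xi),j]$, for all nodes with $\lambda\ne\lambda^0$ and all $j$ such that $\xi$ is steep in $x_j$ and $\kappa^j(\xi)\le\lambda$.
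\end{itemize}
\end{theorem}

For a mini-regular germ in two variables no root is steep, and this is \cite[Corollary~4.3]{NPH}.

\begin{proof}
The result is clear if $V$ is smooth. So assume that it is not, and use centred coordinates.

\begin{claim}\label{Cl3}
Let $(\xi,\lambda)$ be a node with $\lambda\ne\lambda^0$. Let $\mu$ be either $\lambda$ or an exponent of $\xi$ with $\mu\le\lambda$, and let $\mu_j>0$. Then $q[\mu,j]$ is at most $|q|$, or at most a number of type {\rm(iii)} with the same $\lambda$, $q$, $M$ and $j$.
\end{claim}

\begin{proof}
If $\mu_j\ge1$, then $q[\mu,j]\le|q|$. Otherwise, note that $x^\mu$ occurs in a root $\eta$ with $\lambda(\xi,\eta)\ge\lambda$. This root is steep in $x_j$, and $\kappa^j(\eta)\le\mu$. So $q[\mu,j]\le q[\kappa^j(\eta),j]$.
\end{proof}

\begin{claim}\label{Cl4}
The numbers of types {\rm(ii)} and {\rm(iii)} are at most $E(f)$.
\end{claim}

\begin{proof}
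For (ii), take $x=(t,\dots,t)$ and a root $y(t)$ of $\partial_yF$ tending to a point where $P\ne0$. By \eqref{chart}, $\nabla\log f=O(1/t)$ along this arc, while $f\simeq t^{|q|}$. Apply \eqref{test}.

For (iii), write $\kappa=\kappa^j(\xi)$, and assume first that $\kappa\neq\lambda$ or $q_j>M\lambda_j$. Let $\epsilon>0$ be a small rational number. Put $w_i=1$ if $\kappa_i=0$, and $w_i=\epsilon$ if $\kappa_i>0$ and $i\ne j$. Define $w_j$ by $\langle w,\kappa\rangle=1$. Then $w_j>1$. We set $x_i=t^{w_i}$ and look for $y(t)$ such that $\partial_jf=0$. By \eqref{chart} this means
\begin{equation}\label{fj}
x^{\lambda-\kappa}\Big(q_j+\frac{x_j\partial_jF}F\Big)=\frac{\theta_j}{x^\kappa}\cdot\frac{\partial_yF}F .
\end{equation}
Here $\theta_j/x^\kappa=a\kappa_j+\lambda_jx^{\lambda-\kappa}y+o(1)$, where $a\ne0$ is the coefficient of $x^\kappa$ in $\xi$. At $t=0$ the equation becomes
$$P'/P=0\ \text{ if }\kappa\ne\lambda,\qquad (y+a)P'/P=q_j/\lambda_j\ \text{ if }\kappa=\lambda .$$
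In both cases there is an isolated solution $y_0$ with $P(y_0)\ne0$. Indeed, the rational function $(y+a)P'/P$ has a pole at $0$, so it takes the value $q_j/\lambda_j>M$. It does not do so at $\infty$ or at a zero of $P$, where it has a pole or an integer value at most $M$.

By Puiseux's theorem, \eqref{fj} has a solution $y(t)\to y_0$. Along this arc $\partial_z\log f=O(x^{-\kappa})=O(1/t)$. For $i\ne j$, \eqref{chart} now gives $x_i\partial_i\log f=O(1+|\theta_i/t|)$. If $\kappa_i=0$, then $\kappa^i>\kappa$, so $\theta_i=O(t)$ by \eqref{steep}. Hence $\nabla\log f=O(t^{-1-\epsilon})$, and $E(f)\ge\langle w,q\rangle/(1+\epsilon)$. As $\epsilon\to0$, this tends to $q[\kappa,j]$.

In the remaining case $\kappa=\lambda$ and $q[\kappa,j]=M$. Choose $i$ with $\lambda^0_i>0$. Since $\lambda\ne\lambda^0$, we have $q_i>M\lambda_i$, so $M<q[\lambda,i]$. By Claim~\ref{Cl3}, the latter is at most a number which has already been treated.
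\end{proof}

\begin{claim}\label{Cl5}
We have $\nu\le E(f)$.
\end{claim}

\begin{proof}
We may assume that $f$ is not exceptional. If $|\lambda^0|\ge1$, then $n\le|q(\xi,\lambda^0)|$. If $\lambda^0_i,\lambda^0_j>0$ with $i\ne j$, then $x_ix_j$ divides $f-z^n$, and we apply \eqref{test} to the $z$-axis. So let $\lambda^0=a\be_1$ with $a<1$, and put $x'=(x_2,\dots,x_d)$. The substitution $x_1=z^{1/a}X$ gives
\begin{equation}\label{Phi}
f=z^n\Phi(X,x',z),\qquad\Phi(X,0,0)=\prod_l(1-\gamma_lX^a)^{m_l},
\end{equation}
where $\gamma_l$ is the coefficient of $x_1^a$ in $\xi_l$. The function $\Phi$ is holomorphic in $X$, $x'$ and a root of $z$.

If the polynomial $\Phi(X,0,0)$ has two distinct zeros, then $\partial_X\Phi(X,0,t)$ has a root $X(t)$ on which $\Phi$ has a nonzero limit. Along the arc $X=X(t)$, $x'=0$, $z=t$ we get $f\simeq t^n$ and $\nabla\log f=O(1/t)$, as required.

Otherwise $a=1/k$ for an integer $k$, and the $\gamma_l$ take exactly $k$ nonzero values. As $f$ is not exceptional, two distinct roots share such a value. They give a node with $\lambda>\kappa^1=\lambda^0$, and $n\le q_1/a\le q[\kappa^1,1]\le E(f)$ by Claim~\ref{Cl4}.
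\end{proof}

It remains to prove that $E(f)\le E^*$. By the Curve Selection Lemma and continuity, it suffices to consider an arc as in Lemma~\ref{LemArc}, parametrized so that $\|\nabla\log f\|\simeq1/t$, and to show that $\beta:=\ord f(p(t))\le E^*$.

\subsubsection*{Case 1: $\omega>1$}
By Lemma~\ref{LemArc}, $\beta=\langle w,q\rangle$ for a node $(\xi,\lambda)$. Let $I$ be the set of $i$ with $\lambda_i>0$ and $w_i>1$. If $I$ is empty, then $\beta\le|q|$. For $i\in I$, Lemma~\ref{LemArc} and \eqref{steep} show that $\xi$ is steep in $x_i$ and $\langle w,\kappa^i\rangle\le1$. In particular $\kappa^i<\lambda$, so $\lambda\ne\lambda^0$. Let $\mu$ be the largest of the $\kappa^i$ with $i\in I$. Then $\langle w,\mu\rangle\le1$, and $w_iq_i\le q_i$ whenever $\mu_i=0$. Hence $\beta\le\max_jq[\mu,j]\le E^*$ by Claim~\ref{Cl3}.

\subsubsection*{Case 2: $\omega\le1$, and $\langle w,\lambda\rangle\le\omega$ for some contact $\lambda\ne\lambda^0$ of $\xi$}
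Take the largest such $\lambda$. Lemma~\ref{LemArc}(i) and Claim~\ref{Cl3} give
$$\beta\le\omega\,\frac{\langle w,q\rangle}{\langle w,\lambda\rangle}\le\max_{\lambda_j>0}\frac{q_j}{\lambda_j}\le E^*.$$

\subsubsection*{Case 3: $\omega\le1$, and $x^\lambda=o(z-\xi)$ for all contacts $\lambda\ne\lambda^0$ of $\xi$}
Here $\beta\le n\omega\le n$, which suffices unless $f$ is exceptional. So let $\lambda^0=\be_1/k$ and $f=\phi^mg$, where $\phi$ has the $k$ roots containing $x_1^{1/k}$. Let $m'>0$ be the degree of $g$ in $z$.

We first check that $m+m'\le E^*$. If $g$ has only one root, then $m+m'=\ord f$. Otherwise the least contact $\lambda$ between roots of $g$ is greater than $\lambda^0$, and it gives a node with $q_1=m+m'\lambda_1$. Then $m+m'\le\max\{q_1,q_1/\lambda_1\}\le E^*$ by Claim~\ref{Cl3}. It is therefore enough to show that $\beta\le m+m'$.

Suppose that $X=x_1/z^k$ is bounded on the arc. As in \eqref{Phi}, $\phi=z^k\Phi_1$ and $g=z^{m'}\Phi_2$, where $\Phi_1(X,0,0)=1-\gamma X$ with $\gamma\ne0$, and $\Phi_2(X,0,0)=1$. Hence $\partial_1\log f\simeq1/\phi$. So $\ord z\le\ord\phi\le1$ on the arc, and $\beta\le m+m'$.

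Suppose instead that $z^k=o(x_1)$. Then $\xi$ is a root of $g$, and $\beta=mw_1+m'\omega$. In the second sum of \eqref{bounded}, with $D=x_1\partial_1$, the term of each root of $\phi$ tends to $m/k$, and the other terms tend to $0$. Thus
$$x_1\partial_1\log f+(x_1\partial_1\xi)\,\partial_z\log f\longrightarrow m .$$
Since $\kappa^1(\xi)\ne\lambda^0$, \eqref{steep} gives $x_1\partial_1\xi=O(x_1)+o(z-\xi)$. The left-hand side is therefore $O(x_1/t)+o(1)$. So $w_1\le1$, and again $\beta\le m+m'$.
\end{proof}

\begin{example}\label{ExL}
For the germ of Example~\ref{Ex1}, Theorems~\ref{ThmQformula} and~\ref{ThmL} give
$$\cQ(f)=\{4,\,2k+2\},\qquad\sL(f)=1-\frac1{4k}.$$
As $4k>2k+2$, the exponent is not attained on the polar curve, although this curve is non-empty. It is attained on the transversal curves along the $x_2$-axis, which have type $A_{4k-1}$. So the parts of the conjecture in \cite[Section~2]{MPT} which compute $\sL(f)$ from the polar curve are false.
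\end{example}

\begin{corollary}\label{CorL}
Topologically equivalent quasi-ordinary germs, not necessarily reduced or irreducible, have the same \L ojasiewicz gradient exponent.
\end{corollary}

\begin{proof}
Use minimal coordinates. By Theorem~\ref{ThmTop} and Lemma~\ref{LemEquiv}, there is an equivariant bijection of roots preserving contacts and multiplicities. It preserves $n$, $\lambda^0$, the vectors $q$ and the exponents $\kappa^j(\xi)=\lambda(\xi,\sigma_j\xi)$. It also preserves the property of being exceptional, since a root contains $x^{\lambda^0}=x_j^{1/k}$ exactly when $\kappa^j=\lambda^0$. Finally it preserves
$$\ord f=\sum_lm_l\min\{1,|\kappa^1(\xi_l)|,\dots,|\kappa^d(\xi_l)|\}.$$
So the two germs have the same $E^*$, and Theorem~\ref{ThmL} applies.
\end{proof}

\begin{remark}
Theorem~\ref{ThmQ} and Corollary~\ref{CorL} compare two quasi-ordinary germs. We have not settled whether it is enough that one of the two be quasi-ordinary.
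\end{remark}

\begin{thebibliography}{99}

\bibitem{BS}
J.~Brian\c con and J.-P. Speder.
\newblock La trivialit\'e topologique n'implique pas les conditions de Whitney.
\newblock {\em C. R. Acad. Sci. Paris S\'er. A}, 280:365--367, 1975.

\bibitem{Brz}
S.~Brzostowski.
\newblock The \L ojasiewicz exponent of semiquasihomogeneous singularities.
\newblock {\em Bull. Lond. Math. Soc.}, 47:848--852, 2015.

\bibitem{BKO}
S.~Brzostowski, T.~Krasi\'nski, and G.~Oleksik.
\newblock The \L ojasiewicz exponent in non-degenerate deformations of surface singularities.
\newblock {\em Ann. Polon. Math.}, 127:165--175, 2021.

\bibitem{Bu}
W.~Burau.
\newblock Kennzeichnung der Schlauchknoten.
\newblock {\em Abh. Math. Sem. Univ. Hamburg}, 9:125--133, 1932.

\bibitem{GG}
E.~R. Garc\'{\i}a Barroso and P.~D. Gonz\'alez P\'erez.
\newblock Decomposition in bunches of the critical locus of a quasi-ordinary map.
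\newblock {\em Compos. Math.}, 141:461--486, 2005.

\bibitem{GGP}
E.~R. Garc\'{\i}a Barroso, P.~D. Gonz\'alez P\'erez, and P.~Popescu-Pampu.
\newblock The valuative tree is the projective limit of Eggers--Wall trees.
\newblock {\em RACSAM}, 113:4051--4105, 2019.

\bibitem{Gau}
Y.-N. Gau.
\newblock Embedded topological classification of quasi-ordinary singularities.
\newblock {\em Mem. Amer. Math. Soc.}, 74(388):109--129, 1988.

\bibitem{GL}
Y.-N. Gau and J.~Lipman.
\newblock Differential invariance of multiplicity on analytic varieties.
\newblock {\em Invent. Math.}, 73:165--188, 1983.

\bibitem{KOP}
T.~Krasi\'nski, G.~Oleksik, and A.~P\l oski.
\newblock The \L ojasiewicz exponent of an isolated weighted homogeneous surface singularity.
\newblock {\em Proc. Amer. Math. Soc.}, 137:3387--3397, 2009.

\bibitem{Lip}
J.~Lipman.
\newblock Topological invariants of quasi-ordinary singularities.
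\newblock {\em Mem. Amer. Math. Soc.}, 74(388):1--107, 1988.

\bibitem{MPT}
P.~Migus, L.~P\u aunescu, and M.~Tib\u ar.
\newblock Clustering polar curves.
\newblock arXiv:2105.14578, 2021.

\bibitem{Mil}
J.~Milnor.
\newblock Isotopy of links.
\newblock In {\em Algebraic geometry and topology}, pages 280--306. Princeton University Press, 1957.

\bibitem{NPH}
H.-D. Nguyen, T.-S. Ph\d{a}m, and P.-D. Ho\`ang.
\newblock Topological invariants of plane curve singularities: Polar quotients and \L ojasiewicz gradient exponents.
\newblock arXiv:1708.08295, 2017.

\bibitem{OAI}
OpenAI.
\newblock Ambiently homeomorphic isolated hypersurface germs in $\C^4$ with multiplicities four and five.
\newblock Preprint, github.com/openai/math, 2026.

\bibitem{Te}
B.~Teissier.
\newblock Vari\'et\'es polaires. I. Invariants polaires des singularit\'es d'hypersurfaces.
\newblock {\em Invent. Math.}, 40:267--292, 1977.

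\bibitem{Var}
A.~N. Varchenko.
\newblock The relation between topological and algebro-geometric equisingularities according to Zariski.
\newblock {\em Funct. Anal. Appl.}, 7:87--90, 1973.

\bibitem{Zar}
O.~Zariski.
\newblock Studies in equisingularity I, II.
\newblock {\em Amer. J. Math.}, 87:507--536 and 972--1006, 1965.

\end{thebibliography}

\end{document}
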